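\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\QED}{\hfill\rule{6pt}{6pt}\par\medskip}
\newcommand{\Pf}{\noindent{\bf Proof: }}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Co}{\mathcal C}
\newcommand{\Hdim}{\operatorname{Hdim}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\ii}{\mathrm i}
\newcommand{\bs}{\mathbf s}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{THE NON-CONFORMALITY THRESHOLD FOR\\ SEMI-CONTINUITY OF HAUSDORFF DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
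\maketitle

\begin{abstract}
Veerman and Jonker proved that the Hausdorff dimension of the attractor of a compact family of $C^{1+\alpha}$ contractions is lower semi-continuous at every semi-conformal family, whatever the overlaps. They suggested that semi-conformality could be weakened or omitted. We determine exactly how far it can be weakened. Let $\kappa$ be the largest ratio of exponential contraction rates, so that semi-conformal means $\kappa=1$. In the plane, lower semi-continuity in the $C^1$-topology holds whenever $\kappa\le 1+\alpha$, and there are counterexamples for every larger $\kappa$. In dimension three and higher there are counterexamples with $\kappa$ arbitrarily close to one.
\end{abstract}

\section{Introduction}

We study how the dimension of the attractor of an iterated function system responds to a small change of the maps. The maps are non-linear, there may be infinitely many of them, and their images may overlap in any way. Throughout, $B$ is the closed unit ball of $\R^d$, $0<\alpha\le1$, and $\log$ has base $2$.

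\begin{defn}
A system is a non-empty set $\F$ of $C^1$ embeddings $f:B\to\operatorname{int}B$ with $\|Df\|<1$, compact in the $C^1$-metric. It is of class $C^{1+\alpha}$ if the derivatives are uniformly $\alpha$-H\"older. The space of systems carries the Hausdorff metric induced by the $C^1$-metric. We write $\Lambda(\F)$ for the non-empty compact set with $\Lambda=\bigcup_{f\in\F}f(\Lambda)$, and $\Hdim(\F)$ for its Hausdorff dimension.
\end{defn}

\begin{defn}
A word $w$ of length $|w|=n$ is a composition of $n$ maps of $\F$. Put
\[
a(w,z)=-\log\|Dw(z)\|,\qquad b(w,z)=\log\|Dw(z)^{-1}\|.
\]
The non-conformality of $\F$ is
\[
\kappa(\F)=\limsup_{n\to\infty}\ \sup_{|w|=n,\ z\in B}\ \frac{b(w,z)}{a(w,z)} .
\]
\end{defn}

Veerman and Jonker \cite{VJ} proved that $\Hdim$ is lower semi-continuous at every semi-conformal $C^{1+\alpha}$ system, that is, whenever $\kappa(\F)=1$. They showed by examples that it is not continuous, and they ended by suggesting that semi-conformality could be relaxed or dropped. Our main result answers this.

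\begin{theo}\label{main}
Fix $d$, $\alpha$ and $\kappa\ge1$. The function $\Hdim$ is lower semi-continuous at every $C^{1+\alpha}$ system in $\R^d$ with $\kappa(\F)\le\kappa$ if and only if
\[
d=1,\qquad\text{or}\qquad d=2\ \text{ and }\ \kappa\le1+\alpha,\qquad\text{or}\qquad \kappa=1 .
\]
\end{theo}

The cases $d=1$ and $\kappa=1$ are the theorem of \cite{VJ}. The rest is contained in the next two statements, proved in sections \ref{dimension} and \ref{examples}.

\begin{theo}\label{pos}
Every planar $C^{1+\alpha}$ system with $\kappa(\F)\le1+\alpha$ is a point of lower semi-continuity of $\Hdim$.
\end{theo}

No separation, domination or irreducibility is assumed, and the perturbations need only be $C^1$. The hypothesis is a bunching condition of the kind used by Falconer \cite{Fa}, with the endpoint included.

\begin{theo}\label{neg}
Let $1<r<\infty$. Suppose that $d=2$ and $\kappa>r$, or that $d\ge3$ and $\kappa>1$. Then there are a finite $C^r$ system $\F$ in $\R^d$ with $\kappa(\F)\le\kappa$ and finite $C^\infty$ systems $\F_J$, converging to $\F$ in the $C^r$ norm, such that
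\[
\sup_J\Hdim(\F_J)<\Hdim(\F).
\]
If $d=2$, $\eps>0$ and $\kappa$ is large enough, the left side can be made smaller than $\eps$ and the right side larger than $1-\eps$.
\end{theo}

The later results closest to these concern other quantities or more special systems. The upper bound for $\Hdim$ given by the singular value pressure is continuous, by Feng and Shmerkin \cite{FS} for affine maps and by Cao, Pesin and Zhao \cite{CPZ} for repellers. It equals $\Hdim$ for planar affine systems under irreducibility and separation hypotheses \cite{BHR,HR}. Li, Pan, Tong and Xu \cite{LPTX} recently proved this equality for planar $C^{1+\alpha}$ systems that are strongly separated, dominated and irreducible. In the generality of Theorem \ref{pos} the equality is false. Feng \cite{Fe}, extending results of Hochman--Shmerkin and Rapaport, proved that the dimension of an ergodic measure of an affine system is lower semi-continuous in the translations. This does not settle the question for sets: Das and Simmons \cite{DS} showed that ergodic measures need not approximate the dimension of the attractor.

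To prove Theorem \ref{pos} we extract from an arbitrary Frostman measure a finite dominated family of long words whose dimension is nearly $\Hdim(\F)$ and survives perturbation. Section \ref{entropy} gives a stable lower bound for such a family. It has the form of the Ledrappier--Young formula \cite{LY,Fe,BR} and uses the projection entropy of Feng and Hu \cite{FH}. Section \ref{rigidity} proves two dichotomies for the terms of this bound. Under strong separation the first is due to \cite{LPTX}, and in the affine case it goes back to \cite{BHR}. The second deals with cylinders that cross each other. We deduce both from a product structure of blow-ups (compare \cite{FFS,Ke}), by an argument modelled on the high entropy method of Einsiedler and Katok \cite{EK}, together with local entropy averages \cite{HS}. The final choice of scale in section \ref{dimension} is a device familiar from carpets \cite{KP}. The examples in dimension three use the exponentially periodic sequences of \cite{DS}.

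\section{Definitions}

The letters $c,C$ denote positive constants which may change from line to line, and $A\asymp A'$ means $cA\le A'\le CA$. Terms $o(n)$ are uniform over points and over words of length $O(n)$. Both $a(w,z)$ and $b(w,z)$ are $\asymp|w|$.

\begin{defn}
The stable dimension of $\F$ is $\Hdim_*(\F)=\liminf_{\F'\to\F}\Hdim(\F')$, where $\F'=\F$ is allowed.
\end{defn}

Lower semi-continuity at $\F$ means $\Hdim_*(\F)\ge\Hdim(\F)$. Let $\W$ be a finite family of words of $\F$, possibly restricted to a smaller disc which they map into its interior. Every system close to $\F$ has words $C^1$-close to those of $\W$. Hence
\begin{equation}\label{sub}
\Hdim_*(\F)\ge\Hdim_*(\W).
\end{equation}
We will also use the following fact. If an embedding $w$ is defined on a set containing the ball $B(z,\tau)$ and $\|(Dw)^{-1}\|\le1/m$, then the image of this ball contains $B(wz,m\tau)$. Therefore
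\begin{equation}\label{inv}
|z-z'|\ge\tau\quad\Longrightarrow\quad|wz-wz'|\ge m\tau .
\end{equation}

We write $H$ for Shannon entropy and $I$ for mutual information. For a random point $Y$ with law $\nu$, let $[Y]_t$ be the dyadic cell of side $2^{-t}$ containing $Y$, and put $H_t(Y)=H_t(\nu)=H([Y]_t)$. Translating the grid changes $H_t$ by $O(1)$. Likewise, under weak convergence of measures on a bounded set, the limit points of $H_t$ are within $O(1)$ of its value at the limit. The image of $\nu$ under a map $f$ is $f\nu$, and its normalized restriction to a set $Q$ is $\nu_Q$. The shift on sequences is $\sigma$.

\section{The Distortion Estimate}

In this section $\F$ is a planar $C^{1+\alpha}$ system with $\kappa(\F)\le1+\alpha$. We show that long words are affine up to subexponential errors, and that a direction which attracts steadily does so on a neighborhood of fixed size. The product formula in the first proof is taken from \cite{VJ}.

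\begin{lem}\label{dist}
For $|w|=n$ and $z,z'\in B$,
\begin{align}
\|Dw(z')\|^\alpha\,2^{b(w,z)-a(w,z)}&\le2^{o(n)},\label{bunch}\\
\|Dw(z)^{-1}Dw(z')-\Id\|&\le2^{o(n)}|z-z'|^\alpha.\label{temp}
\end{align}
\end{lem}

\Pf The sum $\Delta=a+b=-\log|\det Dw|$ is independent of the point up to $O(1)$. At each point $b\le(1+\alpha)a+o(n)$, so $a\ge\Delta/(2+\alpha)-o(n)$. Thus
\[
b(w,z)-a(w,z)\le\alpha\Delta/(2+\alpha)+o(n)\le\alpha\,a(w,z')+o(n),
\]
which is (\ref{bunch}).

Write $w=f_n\cdots f_1$, let $z_j,z_j'$ be the two orbits, and put $B_j=D(f_j\cdots f_1)(z)$. Then $Dw(z)^{-1}Dw(z')$ is the product of the matrices
\[
\Id+B_j^{-1}\big(Df_{j+1}(z_j)^{-1}Df_{j+1}(z_j')-\Id\big)B_j,\qquad 0\le j<n .
\]
Fix $\eps>0$. By (\ref{bunch}) their distances from $\Id$ add up to at most $C_\eps2^{\eps n}|z-z'|^\alpha$. If this number is at most $1$, the product is within twice that distance of $\Id$. Otherwise, apply the first $O(\eps n)$ maps to bring the two points into that situation. This bounds the left side of (\ref{temp}) by $C'_\eps2^{O(\eps n)}$, which suffices because now $|z-z'|^\alpha\ge C_\eps^{-1}2^{-\eps n}$. \QED

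In particular $a(w,z)$ and $b(w,z)$ are independent of $z$ up to $o(n)$, and
\begin{equation}\label{tube}
w(B)\subset w(z)+Dw(z)\,B(0,2^{o(n)}).
\end{equation}
We give $B\times\R P^1$ the maximum of distance and angle as its metric.

\begin{lem}\label{shadow}
For each $c>0$ there are $r_0,C>0$ with the following property. Let $w=f_n\cdots f_1$ and $B_j=D(f_j\cdots f_1)(z)$. Let $v$ be a unit vector such that
\[
\beta_j:=\log\big(|B_jv|^2/|\det B_j|\big)\ge cj\qquad(0\le j\le n).
\]
Then for all $(z',v')$ within $r_0$ of $(z,v)$, with $|v'|=1$,
\[
\angle\big(Dw(z')v',Dw(z)v\big)\le C2^{-cn/2},\qquad |Dw(z')v'|\ge\|Dw(z')\|/C .
\]
\end{lem}

\Pf Let $\theta_j$ be the angle between the two image directions after $j$ maps. The projective action of $B_j$ has derivative $2^{-\beta_j}$ at $v$, so
\[
\theta_{j+1}\le2^{\beta_j-\beta_{j+1}}\theta_j(1+C\theta_j)+C|z_j-z_j'|^\alpha .
\]
Since $2^{\beta_j}\le\|B_j\|\,\|B_j^{-1}\|$, (\ref{bunch}) gives $|z_j-z_j'|^\alpha\le Cr_0^\alpha2^{cj/4-\beta_j}$. As long as $1+C\theta_j\le2^{c/4}$, the numbers $\tilde\theta_j=2^{\beta_j}\theta_j$ therefore satisfy $\tilde\theta_{j+1}\le2^{c/4}\tilde\theta_j+Cr_0^\alpha2^{cj/4}$. This gives $\theta_j\le Cr_0^\alpha2^{-cj/2}$, and for small $r_0$ the induction continues to $j=n$.

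The angles and the numbers $|z_j-z_j'|^\alpha$ are summable, so $|Dw(z')v'|\asymp|Dw(z)v|$. This holds for an arc of directions $v'$ of fixed length, so both sides are comparable to $\|Dw(z')\|$. \QED

\section{The Entropy Estimate}\label{entropy}

Here we bound the stable dimension of a dominated family from below. No condition on $\kappa$ is needed in this section or the next. Let $\Omega$ be a closed disc about the origin of the $(x,y)$-plane, and let $\Co=\{|v_2|\le|v_1|\}$ be the horizontal cone.

\begin{defn}
A dominated family is a finite indexed family $\W$ of $C^{1+\alpha}$ contracting embeddings $\Omega\to\frac1{10}\Omega$, called letters, whose derivatives map $\Co\setminus\{0\}$ into the interior of $\Co$, together with a strictly positive probability vector $P$ on $\W$.
\end{defn}

Let the past $\eta=(\dots,\eta_{-2},\eta_{-1})$ and the future $\omega=(\omega_1,\omega_2,\dots)$ consist of independent letters with law $P$. Write $\omega|_n=\omega_1\cdots\omega_n$ and $X=X(\omega)=\lim\omega|_n(0)$, and let $\mu$ be the law of $X$. Appending a word $w$ to $\eta$ gives a past $\eta w$. Put $a(w)=a(w,0)$ and $b(w)=b(w,0)$. We first record the standard consequences of domination.

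\begin{lem}\label{dom}
The following hold uniformly in words, points, pasts and futures.

i) $|Dw(z)v|\asymp2^{-a(w)}|v|$ for $v\in\Co$, and $b(w,z)=b(w)+O(1)$. Both $a$ and $b$ are additive under composition up to $O(1)$, and $b(w)-a(w)\ge c|w|-C$. The functions $\log|Dw(z)e_1|$ and $\log|\det Dw(z)|$ have bounded H\"older constants.

ii) The cones $D(\omega|_n)(z)\Co$ shrink exponentially to a line $U=U(\omega)$ independent of $z$.

iii) There are functions $\phi_\eta$ on $\Omega$, bounded in $C^{1+\alpha}$ and continuous in $\eta$ in the $C^1$-topology, with $\phi_\eta(0)=0$, $\partial_x\phi_\eta(0)=1$ and $\partial_x\phi_\eta\asymp1$. The line $V_\eta(z)=\ker d\phi_\eta(z)$ is not in $\Co$, and
\begin{equation}\label{equi}
\phi_\eta\circ w=\lambda\,\phi_{\eta w}+\text{\rm const},\qquad|\lambda|\asymp2^{-a(w)} .
\end{equation}

iv) For $z,z'\in\frac1{10}\Omega$ we have $wz-wz'=v+O(2^{-b(w)})$, where $v$ lies in a fixed cone narrower than $\Co$ and $|v|\asymp2^{-a(w)}|\phi_{\eta w}z-\phi_{\eta w}z'|$.
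\end{lem}

\Pf The derivatives of the letters uniformly contract the Hilbert metric of $\Co$, and their transposes contract that of the dual cone. They are H\"older, and any two orbits approach each other exponentially. So after $j$ maps the images of two directions in $\Co$, based at $z$ and $z'$, make an angle $O(2^{-cj})$. If the initial directions agree, the angle is $O(2^{-cj}|z-z'|^\alpha)$. This gives ii), and i) follows by summing logarithms of stretch factors.

For iii), let $w=\eta_{-n}\cdots\eta_{-1}$. The direction of $d(x\circ w)$ converges uniformly as $n\to\infty$, with bounded H\"older constant. Hence $\log|\partial_x(x\circ w)(z)|$ is a sum over $j$ of uniformly H\"older functions of $\eta_{-j}\cdots\eta_{-1}z$, each of which converges as $n\to\infty$. It follows that $(x\circ w-x\circ w(0))/\partial_x(x\circ w)(0)$ converges in $C^1$ to a function $\phi_\eta$ with the stated properties.

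For iv), follow the level curve of $\phi_{\eta w}$ from $z$ to the height of $z'$, and then move horizontally to $z'$. This path stays in $\Omega$. By (\ref{equi}) and the determinant, $w$ contracts the level curve by a factor $\asymp2^{-b(w)}$. The image of the horizontal segment has chord $v$. \QED

Almost surely and in $L^1$, $a(\omega|_n)/n$ and $b(\omega|_n)/n$ converge to constants $a<b$. Define
\[
h=I(\omega_1;X),\qquad h_1=I(\omega_1;\phi_\eta X\mid\eta),\qquad p=\frac{h_1}a,\qquad q=\frac{h-h_1}b .
\]
The chain rule, the injectivity of the letters and (\ref{equi}) give
\begin{equation}\label{chain}
I(\omega|_n;X)=nh,\qquad I(\omega|_n;\phi_\eta X\mid\eta)=nh_1 .
\end{equation}

\begin{prop}\label{stable}
We have $\Hdim_*(\W)\ge p+q$. Moreover $H_t(\mu)/t\to p+q$, and $H_t(\phi_\eta\mu)/t\to p$ in $L^1$.
\end{prop}

\Pf Fix $\delta>0$. Approximating the conditional laws of $\omega_1$ by Lusin's theorem, we find strictly positive probability vectors $\rho(\cdot\mid z)$ and $\rho_1(\cdot\mid\eta,\xi)$ on $\W$, continuous in their parameters, with
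\begin{equation}\label{pred}
\E\log\frac{\rho(\omega_1\mid X)}{P(\omega_1)}>h-\delta,\qquad
\E\log\frac{\rho_1(\omega_1\mid\eta,\phi_\eta X)}{P(\omega_1)}>h_1-\delta .
\end{equation}
Choose a small $\tau$ so that $\log\rho$ and $\log\rho_1$ change by less than $\delta$ when $z$ or $\xi$ moves by less than $\tau$. Fix a typical $\eta$. By the ergodic theorem and Egorov's theorem there is a set $G$ of futures, of measure at least $1-\delta$, on which the Birkhoff averages of the two functions in (\ref{pred}), as well as $a(\omega|_n)/n$ and $b(\omega|_n)/n$, converge uniformly.

Let $\W'$ be a $C^1$-perturbation of $\W$, small in terms of $\delta$ and $\tau$, with coding map $X'$. Then $X'$ is uniformly close to $X$, and $\Co$ is still invariant. Cutting a word $u$ into long blocks of fixed length, we see that the derivative of its perturbation multiplies lengths by at least $c2^{-b(u)-\delta|u|}$, and by at least $c2^{-a(u)-\delta|u|}$ on $\Co$.

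Let $S$ be a set of diameter at most $2^{-t}$, with $t$ large. Put $n_1=\lfloor t/(b+3\delta)\rfloor$ and $n_2=\lfloor t/(a+3\delta)\rfloor$. Suppose $\omega,\tilde\omega\in G$ are sent into $S$ by $X'$ and have a common prefix $u$ of length $j$. We claim that $z=X(\sigma^j\omega)$ and $\tilde z=X(\sigma^j\tilde\omega)$ satisfy
\begin{equation}\label{close}
|z-\tilde z|<\tau\ \text{ if }j<n_1,\qquad
|\phi_{\eta u}z-\phi_{\eta u}\tilde z|<\tau\ \text{ if }n_1\le j<n_2 .
\end{equation}
The first assertion follows from (\ref{inv}). Suppose the second fails. By Lemma \ref{dom} iv) there is $M=M(\tau)$ such that the last $M$ letters of $u$ send $z,\tilde z$ to points whose difference lies well inside $\Co$ and has length bounded below. The same is then true for the perturbed points and maps. The remaining letters keep the segment between these points tangent to $\Co$. Hence $|X'(\omega)-X'(\tilde\omega)|\ge c2^{-(a+2\delta)j}>2^{-t}$, a contradiction.

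Let $T$ be the set of words $\omega|_{n_2}$ with $\omega\in G$ and $X'(\omega)\in S$. For each proper prefix $u$ of a word in $T$, choose one such $\omega$ beginning with $u$, and put $z_u=X(\sigma^{|u|}\omega)$. Give the letter following $u$ the law $\rho(\cdot\mid z_u)$ if $|u|<n_1$, and the law $\rho_1(\cdot\mid\eta u,\phi_{\eta u}z_u)$ otherwise. The resulting weights of the words in $T$ add up to at most $1$. By (\ref{close}) and the choice of $G$, each weight is at least the Bernoulli weight times $2^{n_1h+(n_2-n_1)h_1-O(\delta t)}$. Therefore
\[
\PP\big(\omega\in G,\ X'(\omega)\in S\big)\le2^{-(p+q-O(\delta))t}.
\]
The mass distribution principle gives $\Hdim_*(\W)\ge p+q$. Taking $\W'=\W$ gives $\liminf H_t(\mu)/t\ge p+q$. If instead $\phi_\eta X$ is confined to an interval of length $2^{-t}$, then (\ref{equi}) gives the second part of (\ref{close}) for all $j<n_2$. The same count with $n_1=0$ shows that $\liminf H_t(\phi_\eta\mu)/t\ge p$ almost surely.

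It remains to bound the entropies from above. With $n=\lfloor t/a\rfloor$, (\ref{chain}) gives
\[
\E H_t(\phi_\eta\mu)\le nh_1+\E\,(t-a(\omega|_n))^++O(1)=pt+o(t).
\]
With $n=\lfloor t/b\rfloor$, (\ref{chain}) and Lemma \ref{dom} iv) give
\[
H_t(\mu)\le nh+\E H_{\lfloor t-na\rfloor}(\phi_\eta\mu)+o(t)=(p+q)t+o(t).
\]
\QED

\section{The Rigidity Estimate}\label{rigidity}

We show that if one of the lines $U$, $V_\eta(X)$ is not determined by the point $X$, then $p$ or $q$ takes an extreme value.

\begin{theo}\label{rigid}
Let $\W$ be a dominated family.

i) If for every $z\in\Lambda(\W)$ the line $V_\eta(z)$ is not constant in $\eta$, then $p=1$ or $q=0$.

ii) If $p>0$ and $U$ is not almost surely a function of $X$, then $q=1$.
\end{theo}

For a probability measure $\theta$, a point $z$ of its support and an invertible linear map $T$, let $\theta^{z,T}$ be the image of $\theta$ under $\zeta\mapsto T(\zeta-z)$, normalized to give mass one to the unit disc. Suppose $z$ has law $\theta$ and $r<R$. Fubini's theorem and a covering of a disc of radius $R$ by sets of diameter less than $r$ give
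\[
\E\,\frac{\theta^{z,T}(B(0,R))}{\theta^{z,T}(B(0,r))}\le C(R/r)^2 .
\]
So the laws of all such blow-ups are tight in the space of Radon measures with the vague topology, and every limit almost surely has $0$ in its support.

Let $t$ be uniform in $\{k,\dots,2k\}$ and independent of $(\eta,\omega)$. Let $\nu$ be a limit in law of $\mu^{X,2^t}$, jointly with $(\eta,\omega)$, along a sequence $k\to\infty$. Whenever other tight random variables appear, we pass to a subsequence along which the joint law converges.

We translate the dyadic grid by an independent uniform vector in $[0,1]^2$, and condition all entropies on this vector. In the blow-up, the cell $[X]_{t-m}$ becomes a square of side $2^m$, placed uniformly around $0$ independently of the measure. Its boundary, and those of its subcells, are almost surely null for the limit measure. Thus the relative masses of the subcells converge as well.

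\begin{lem}\label{product}
Almost surely $\nu$ is a product measure for the splitting $\R^2=U(\omega)\oplus V_\eta(X)$.
\end{lem}

\Pf Choose $c_0>0$ so that $b(w)\le k/2$ whenever $|w|\le c_0k$. Let $n$ be uniform in $\{1,\dots,\lfloor c_0k\rfloor\}$ and independent of everything else. Put $w=\omega|_n$ and $Y=X(\sigma^n\omega)$, so that $X=wY$.

\smallskip
{\em Step 1: the blow-ups of $\mu$ and $w\mu$ agree.} Fix $m$, and first keep $n$ fixed. For $j<n$, the word $\omega|_j$ and the cell $[X]_{k-m}$ determine $X(\sigma^j\omega)$ up to $O(2^{m-k/2})$, by (\ref{inv}). Using $\rho$ from (\ref{pred}) to predict $\omega_{j+1}$, we get $I(w;[X]_{k-m})\ge n(h-2\delta)$ for large $k$. By (\ref{chain}), $I(w;X\mid[X]_{k-m})=o(k)$, uniformly in $n$. Hence
\[
\sum_{t=k}^{2k}I\big(w;[X]_{t+m}\,\big|\,[X]_{t-m}\big)\le2m\,I\big(w;X\,\big|\,[X]_{k-m}\big)=o(k).
\]
By Pinsker's inequality, the relative masses which $\mu$ and $w\mu$ give to the cells of level $t+m$ in $[X]_{t-m}$ differ by an amount tending to $0$ in probability. Since $m$ is arbitrary, the limit of $(w\mu)^{X,2^t}$ is proportional to $\nu$.

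\smallskip
{\em Step 2: on most rectangles $\mu$ is a product.} Put
\[
\Phi=(\phi_{\eta w},y),\qquad t_1=t-\lfloor a(w)\rfloor,\qquad t_2=t-\lfloor b(w)\rfloor,\qquad T=\operatorname{diag}(2^{t_1},2^{t_2}).
\]
The variables $\eta w$, $Y$, $n$, $t$ are independent. Condition on $\eta w$, and write $\Phi(Y)=(\xi,\xi')$. By the chain rule, the sum of the non-negative numbers
\[
I\big([\xi]_{i+1};[\xi']_{j+1}\,\big|\,[\xi]_i,[\xi']_j\big)
\]
over $i_0\le i<i_1$, $j_0\le j<j_1$ equals $I([\xi]_{i_1};[\xi']_{j_1}\mid[\xi]_{i_0},[\xi']_{j_0})$. In particular their sum over $0\le i,j<3k$ is $O(k)$. There are $\asymp k^2$ pairs $(n,t)$. The map $(n,t)\mapsto(t_1,t_2)$ has bounded multiplicity, since $t_1-t_2$ determines $n$ up to $O(1)$ by Lemma \ref{dom} i). So the mean over $(n,t)$ of
\[
I\big([\xi]_{t_1+m};[\xi']_{t_2+m}\,\big|\,[\xi]_{t_1-m},[\xi']_{t_2-m}\big)
\]
is $O(m^2/k)$. By Pinsker's inequality again, the limit of $(\Phi\mu)^{\Phi(Y),T}$ is a product for the coordinate axes.

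\smallskip
{\em Step 3: the change of coordinates is linear in the limit.} Up to a scalar, the injective map
\[
\Psi(\zeta)=T\big(\Phi(w^{-1}(X+2^{-t}\zeta))-\Phi(Y)\big)
\]
carries $(w\mu)^{X,2^t}$ to $(\Phi\mu)^{\Phi(Y),T}$. Its domain contains a disc of radius $c2^{k/2}$. By (\ref{equi}), the first row of $D\Psi$ is $d\phi_\eta$ times a constant of size $\asymp1$. The second row is
\[
v\mapsto2^{t_2-t}\det(Dw\,e_1,v)/\det Dw .
\]
By Lemma \ref{dom} i) and ii), it has norm $\asymp1$, its kernel tends to $U(\omega)$, and its oscillation on bounded sets tends to $0$. So $\Psi$ converges locally uniformly to an invertible linear map sending $U(\omega)$ and $V_\eta(X)$ to the axes. By injectivity, the preimages of a bounded set stay bounded. The lemma now follows from Steps 1 and 2. \QED

Let $Q$ be the unit square obtained by blowing up the cell $R=[X]_t$, and let $\pi=d\phi_\eta(X)$.

\begin{lem}\label{limit}
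As $m\to\infty$, $\E H_m(\nu_Q)/m\to p+q$, and $H_m(\pi\nu_Q)/m\to p$ in $L^1$.
\end{lem}

\Pf Up to $O(1)$, $H_m(\nu_Q)$ and $H_m(\pi\nu_Q)$ are the limits as $k\to\infty$ of $H_{t+m}(\mu_R)$ and $H_{t+m}(\phi_\eta\mu_R)$. For fixed $t$,
\begin{align*}
\E H_{t+m}(\mu_R)&=H_{t+m}(\mu)-H_t(\mu)+O(1),\\
\E H_{t+m}(\phi_\eta\mu_R)&\le\E\big(H_{t+m}(\phi_\eta\mu)-H_t(\phi_\eta\mu)\big)+O(1).
\end{align*}
Average over $t$ and use Proposition \ref{stable}. This gives the first assertion, and also $\E H_m(\pi\nu_Q)\le pm+O(1)$.

For the lower bound, let $w$ be the shortest prefix of $\omega$ with $a(w)\ge t+\sqrt m$. With probability $1-O(2^{-\sqrt m})$ we have $w(\Omega)\subset R$. By (\ref{equi}), $H_{t+m}(\phi_\eta w\mu)\ge H_m(\phi_{\eta w}\mu)-O(\sqrt m)$. Concavity of entropy now gives
\[
\E\big(pm-H_{t+m}(\phi_\eta\mu_R)\big)^+\le\E\big(pm-H_m(\phi_{\eta w}\mu)\big)^++O(\sqrt m).
\]
Each prefix of $\omega$ serves as $w$ for boundedly many $t$, and $|w|=O(k)$. After averaging over $t$, the right side is therefore at most $C\,\E(pm-H_m(\phi_\eta\mu))^++O(\sqrt m)$. This is $o(m)$ by Proposition \ref{stable}. \QED

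\begin{lem}\label{two}
Let $\nu=\nu_E\times\nu_F$ be a non-zero product Radon measure for a splitting $\R^2=E\oplus F$ into lines. If it is also a product for a splitting $E'\oplus F$ with $E'\neq E$, then $\nu_E$ has locally finite support or $\nu_F$ is absolutely continuous.
\end{lem}

\Pf Write $E'$ as the graph of an isomorphism $L:E\to F$. Compare the two disintegrations of $\nu$ along lines parallel to $F$. For $\nu_E$-almost every $e$, the measure $\nu_F$ is proportional to the translate by $Le$ of one fixed measure. The translations which multiply $\nu_F$ by a constant form a closed group, and this group contains $L(e-e')$ for almost all $e,e'$. If it is discrete, the first alternative holds. Otherwise it is all of $F$, and the second holds. \QED

\noindent{\bf Proof of Theorem \ref{rigid}:} Write $\nu=\nu_U\times\nu_V$ as in Lemma \ref{product}. The variables
\[
\Xi_m=\big(H_m(\nu_Q)-H_m(\pi\nu_Q)\big)/m
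\]
are bounded, and $\E\,\Xi_m\to q$.

i) Take the limit $\nu$ jointly with a sequence of independent copies of $\eta$. By continuity and full support, almost surely one of them gives a line at $X$ different from $V_\eta(X)$. Lemma \ref{product} applies to every copy. So by Lemma \ref{two}, $\nu_V$ has locally finite support or $\nu_U$ is absolutely continuous. In the second case $H_m(\pi\nu_Q)/m\to1$. If $p\ne1$, this has probability zero by Lemma \ref{limit}. Then $\nu_Q$ is almost surely carried by finitely many lines parallel to $U$, so $\Xi_m\to0$ and $q=0$.

ii) Let $A$ be the set of $z$ for which the law of $U$ given $X=z$ is not a point mass. The law of $(X,U)$ is the $P$-average of its images under the letters, so each image is absolutely continuous with respect to it. Hence $X(\sigma\omega)\in A$ implies $X(\omega)\in A$ almost surely. By ergodicity $\mu(A)=1$.

Take $\nu$ jointly with a sequence of copies of $\omega$ that are conditionally independent given $X$. Almost surely one of them gives a line different from $U(\omega)$. By Lemmas \ref{product} and \ref{two}, $\nu_U$ has locally finite support or $\nu_V$ is absolutely continuous. Since $p>0$, Lemma \ref{limit} excludes the first case. So the conditional measures of $\nu_Q$ on the fibers of $\pi$ are absolutely continuous. Thus $\Xi_m\to1$ almost surely, and $q=1$. \QED

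\section{The Dimension Estimate}\label{dimension}

We now prove Theorem \ref{pos}. Let $\Lambda=\Lambda(\F)$ and fix $0<s<\Hdim(\F)$. We must show $\Hdim_*(\F)\ge s$. For a sequence $(f_1,f_2,\dots)$ in $\F$ put
\[
w_n=f_1\cdots f_n,\qquad z_n=\lim_{j\to\infty}f_{n+1}\cdots f_j(0),\qquad Z=z_0,\qquad A_n=Dw_n(z_n),
\]
and $a_n=a(w_n,z_n)$, $b_n=b(w_n,z_n)$. A {\em Frostman law} is a probability $\PP$ on $\F^{\mathbb N}$ with $\PP(Z\in B(z,\tau))\le C\tau^s$ for all $z$ and $\tau$. One exists, because a Frostman measure on $\Lambda$ lifts through the continuous surjection $Z$. The property is preserved if we condition on an event of positive probability, or put a fixed word in front of every sequence.

The first lemma is essentially the argument of \cite{VJ}.

\begin{lem}\label{conf}
Let $\F$ satisfy the hypotheses of Theorem \ref{pos}, or let it be a $C^{1+\alpha}$ system in $\R^d$ with $\kappa(\F)=1$. If $\liminf(b_n-a_n)/n=0$ with positive probability, then $\Hdim_*(\F)\ge s$.
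\end{lem}

\Pf In both cases $a(w_n,z)=a_n+o(n)$ and $b(w_n,z)=b_n+o(n)$ for all $z$. When $\kappa(\F)=1$ this is because both equal $-\frac1d\log|\det Dw_n|+o(n)$. Fix $\eps>0$. By the Borel--Cantelli lemma, for infinitely many $n$ there is an event of probability at least $cn^{-3}$ on which $b_n-a_n\le\eps n$ and $\lfloor a_n\rfloor$ has a constant value $\sa$. The corresponding sets $w_n(B)$ have diameter at most $2^{-\sa+o(n)}$. By the Frostman bound, a maximal disjoint collection of them has at least $2^{s\sa-o(n)}$ members. It is finite, by volume.

Disjointness and the bound $\|(Dw_n)^{-1}\|\le2^{\sa+2\eps n}$ persist under perturbation. By (\ref{inv}) and the mass distribution principle, the stable dimension of these words is at least $(s\sa-o(n))/(\sa+2\eps n)$. Now use (\ref{sub}). \QED

This covers the cases $d=1$ and $\kappa=1$ of Theorem \ref{main}. From now on $\F$ is as in Theorem \ref{pos}, and $\liminf(b_n-a_n)/n>0$ almost surely. Our next task is to find a word $g$ that can be used to join the words $w_n$ to each other. The proof uses Pliss times and recurrence. The {\em major axis} of a matrix is that of the image of the unit disc.

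\begin{lem}\label{seed}
There are a word $g$, affine coordinates $(x,y)$ centered at its fixed point, a disc $\Omega\subset B$ about this point, a $C^{1+\alpha}$ function $\phi$ on $B$ without critical points, and a Frostman law, such that:

i) $Dg(0)=\operatorname{diag}(\lambda_1,\lambda_2)$ with $|\lambda_1|>|\lambda_2|$; the family $\{g\}$ is dominated on $\Omega$; $g(B)\subset\frac1{10}\Omega$; $\phi\circ g=\lambda_1\phi$; and $d\phi(0)=dx$.

ii) Uniformly on a set of full measure, $b_n-a_n\ge cn$ for large $n$, and the major axis of $A_n$ converges to a line making an angle at least $c$ with $\ker d\phi(Z)$.

iii) Almost surely $|\partial_x(\phi\circ w_n)(0)|\ge c\|Dw_n(0)\|$ for infinitely many $n$.
\end{lem}

\Pf After conditioning, $b_n-a_n\ge2cn$ for all $n\ge n_0$. The major axes of $A_n$ and $A_{n+1}$ make an angle $O(2^{a_n-b_n})$, so they converge uniformly to a line $E$. Let $E_n=A_n^{-1}E$, take a unit vector $v_n\in E_n$, and put $\beta_n=\log(|A_nv_n|^2/|\det A_n|)$.

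For infinitely many $n$, the minimum of $b_j-a_j-cj$ over $j\ge n$ is attained at $n$. For these $n$ the major axis of $A_n$ is within $O(2^{a_n-b_n})$ of $E$. Hence $|A_nv_n|\asymp2^{-a_n}$ and $\beta_n\ge2cn-O(1)$. So there are infinitely many {\em records}, that is, times $n$ with $\beta_n-\beta_j\ge c(n-j)$ for all $j\le n$. At a record, Lemma \ref{shadow} applies to each word $f_{j+1}\cdots f_n$ at $(z_n,E_n)$.

After conditioning again, one set $\mathcal N\subset B\times\R P^1$ of diameter less than $r_0/4$ almost surely contains $(z_n,E_n)$ for infinitely many records. Take one sequence and two such records $n_1<n_2$ far apart, and let $g=f_{n_1+1}\cdots f_{n_2}$. By Lemma \ref{shadow}, $g$ maps the closed $r_0/2$-neighborhood $\mathcal N'$ of $(z_{n_2},E_{n_2})$ into its interior. So the derivative at the fixed point of $g$ has real eigenvalues of different moduli. The leading eigenline lies in $\mathcal N'$ and the other does not.

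Use these lines as axes. This changes $a$ and $b$ by $O(1)$, and all previous estimates by constant factors. Take $\Omega$ small and replace $g$ by a power. Let $\phi$ be the function of Lemma \ref{dom} for the past $\cdots ggg$, extended to $B$ by $\phi=\lambda_1^{-1}\phi\circ g$. This gives i). Under iteration of $g$ every pair $(z,\ker d\phi(z))$ tends to the vertical line at $0$. Since $\mathcal N'$ is closed and invariant,
\begin{equation}\label{notker}
(z,\ker d\phi(z))\notin\mathcal N\qquad\text{for all }z\in B .
\end{equation}

We claim that for almost every sequence there is a word $u$, possibly empty, with $E\ne\ker d(\phi u)(Z)$. Otherwise $\ker d(\phi uu')(Z)=\ker d(\phi u')(Z)$ for all words $u,u'$. This says that $\ker d(\phi u)=\ker d\phi$ at the points $u'(Z)$, and therefore on all of $\Lambda$. Taking $u=w_n$ gives $E_n=\ker d(\phi w_n)(z_n)=\ker d\phi(z_n)$ for all $n$, contradicting (\ref{notker}).

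The condition on $u$ is open, so countably many words suffice. After conditioning, $u$ is constant and the angle between $E$ and $\ker d(\phi u)(Z)$ is bounded below. Every point of $\mathcal N$ is within $r_0$ of $(0,e_1)$, in the original metric. So along the records in $\mathcal N$, Lemma \ref{shadow} shows that $|Dw_n(0)e_1|\asymp\|Dw_n(0)\|$ and that the direction of $Dw_n(0)e_1$ tends to $E$. Putting $u$ in front of every sequence now gives ii) and iii). \QED

We next build the dominated families. Fix a word $u_1$, possibly empty, with $\partial_x(\phi u_1)(0)\ne0$. Let $\eps$ be small, and let $n$ be large in terms of $\eps$. Suppose we are given integers $\sa,\sbb$ and an event $\mathcal E$ of probability at least $2^{-\eps n}$ on which $a_n=\sa+O(1)$ and $b_n=\sbb+O(1)$. Suppose also that on $\mathcal E$ we have a random word $w=w_nw'$ with $|w'|\le\eps n$ and
\begin{equation}\label{align}
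|\partial_x(\phi\circ w)(0)|\ge2^{-C_0\eps n}\|Dw(0)\| .
\end{equation}
Neither $C_0$ nor the implied constants below depend on $\eps$ or $n$. Condition on $\mathcal E$, so that
\begin{equation}\label{frost}
H_t(Z)\ge st-O(\eps n)\qquad\text{for all }t ,
\end{equation}
and put $\Pi(t,t')=H([\phi Z]_{t'}\mid[Z]_t)$.

\begin{lem}\label{closing}
There is a dominated family $\W$ of words of $\F$ on $\Omega$, containing $g^N$ and $g^Nu_1g^N$ for some $N$, whose invariants from section \ref{entropy} satisfy the following.

i) $a=\sa+O(\eps n)$, $b=\sbb+O(\eps n)$ and $h\ge s\sa-O(\eps n)$.

ii) If $U$ is almost surely a function of $X$, or if $\phi=0$ on $\Lambda$, then $h\ge s\sbb-\Pi(\sa,\sbb)-O(\eps n)$.

iii) Suppose $V_\eta=\ker d\phi$ on $\Lambda(\W)$ for all $\eta$. If $0\le t_0<\dots<t_k=\sa$ and $t_{j+1}\le(1+\alpha)t_j+\eps n$, then
\[
h_1\ge\sum_{j<k}\Pi(t_j,t_{j+1})-O(k\eps n).
\]
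\end{lem}

\Pf Let $N=\lceil C_1\eps n\rceil$, with $C_1$ a large constant. We check that $g^Nwg^N$ maps $\Co$ into $\{|v_2|\le|v_1|/2\}$. The inner $g^N$ brings any point of $\Omega$ and any direction of $\Co$ within $C2^{-cN}$ of $(0,e_1)$. By (\ref{temp}) and (\ref{align}), $w$ then sends a unit vector in the resulting direction to a vector $v$ with
\[
|d\phi(v)|\ge\tfrac122^{-C_0\eps n}\|Dw(0)\|,\qquad|v|\le2\|Dw(0)\| .
\]
Apply $g$ once, and split the image into a horizontal part and a part in $\ker d\phi$. The remaining copies of $g$ multiply the lengths of these parts by factors $\asymp|\lambda_1|^N$ and $\asymp|\lambda_2|^N$, and leave the first nearly horizontal. This proves the assertion if $C_1$ is large. It also shows that $g^Nwg^N$ multiplies lengths in $\Co$ by $2^{-\sa+O(\eps n)}$. The assertion about cones holds for $g^N$ and $g^Nu_1g^N$ as well.

By compactness there is a finitely valued function $\tilde w$ of $w$, taking its values among those of $w$, with $\|\tilde w-w\|_{C^1}\le2^{-\sbb}$. Using an independent choice, let $\omega_1$ be $g^N\tilde wg^N$ with probability $1-2\eps$ (the {\em main event}), and each of $g^N$ and $g^Nu_1g^N$ with probability $\eps$. This defines $\W$ and $P$. Let $\eta$ and $\omega_2,\omega_3,\dots$ be independent of all this. Then $Z$ and $X$ are independent given $\omega_1$, so
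\begin{equation}\label{data}
h\ge H_t(Z)-H([Z]_t\mid X)\qquad\text{for all }t .
\end{equation}
We only use levels $t=O(n)$. The complement of the main event thus contributes $O(\eps n)$ to each entropy below.

On the main event put $Y=g^{-N}X\in\Lambda\cap\tilde w(B)$. By (\ref{tube}), $Y$ lies in a rectangle centered at $Z$, with sides $2^{-\sa+o(n)}$ and $2^{-\sbb+o(n)}$ and long side parallel to the major axis of $A_n$. By Lemma \ref{seed} ii), the derivative of $\phi$ along this side is bounded away from zero.

i) The estimates for $a$ and $b$ follow from the stretch factors and the determinants of the letters. The rectangle gives $H([Z]_{\sa}\mid X)=O(\eps n)$. Now use (\ref{data}) and (\ref{frost}).

ii) If $\phi=0$ on $\Lambda$, then $\phi Y=\phi Z$, and so $|Y-Z|\le2^{-\sbb+o(n)}$. Suppose instead that $U$ is a function of $X$. The line $Dg^N(Y)^{-1}U$ is spanned by the image of a unit vector under $D\tilde w$. This image has length at least $2^{-\sa-O(\eps n)}$, and by (\ref{temp}) its component across the rectangle is at most $2^{-\sbb+o(n)}$. So $X$ determines a line through $Y$ which is nearly parallel to the long side and passes within $2^{-\sbb+O(\eps n)}$ of $Z$.

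In either case, $X$ and $[\phi Z]_{\sbb}$ determine $Z$ up to $2^{-\sbb+O(\eps n)}$. Hence
\[
H([Z]_{\sbb}\mid X)\le H([Z]_{\sa}\mid X)+\Pi(\sa,\sbb)+O(\eps n),
\]
and we conclude as in i).

iii) We need a H\"older bound for $d\phi_\eta$ with controlled dependence on $n$. Let $\Gamma<\infty$ be the least constant with
\[
|d\phi_\eta(z')-d\phi_\eta(z)|\le\Gamma\,|d\phi_\eta(z)|\,|z-z'|^\alpha\qquad\text{for all }\eta,z,z' .
\]
For a letter $u$, the cone condition above gives $|d\phi_\eta(uz)Du(z)|\asymp|d\phi_\eta(uz)|\,\|Du(z)\|$ with absolute constants. Differentiating (\ref{equi}) and using (\ref{temp}), we obtain
\[
\Gamma\le2^{o(n)}+2^{o(n)}\,\Gamma\max_u\operatorname{Lip}(u)^\alpha .
\]
Since $\operatorname{Lip}(u)\le C2^{-cN}$, it follows that $\Gamma\le2^{o(n)}$. Hence also $|d\phi_\eta|^{\pm1}\le2^{o(n)}$.

Consider a cell of level $t_j$ meeting $\Lambda(\W)$. At one of its points $d\phi_\eta$ and $d\phi$ are proportional. So on this cell $\phi_\eta$ is an affine function of $\phi$, with slope of size $2^{o(n)}$, up to an error $2^{-(1+\alpha)t_j+o(n)}\le2^{-t_{j+1}+2\eps n}$. Consequently
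\[
H([\phi_\eta X]_{t_{j+1}}\mid[X]_{t_j},\eta)=H([\phi X]_{t_{j+1}}\mid[X]_{t_j})+O(\eps n)=\Pi(t_j,t_{j+1})+O(\eps n).
\]
The last step holds because, on the main event, $\phi X=\lambda_1^N\phi Y$ and $|Y-Z|\le2^{-t_k+o(n)}$, while $g^N$ distorts distances by at most $2^{O(\eps n)}$. The cell $[X]_{t_j}$ determines $[\phi_\eta X]_{t_j}$ up to $2^{o(n)}$ choices. By the chain rule,
\[
H([\phi_\eta X]_{\sa}\mid\eta)\ge\sum_{j<k}\Pi(t_j,t_{j+1})-O(k\eps n).
\]
Finally $H([\phi_\eta X]_{\sa}\mid\eta,\omega_1)=O(\eps n)$, and $h_1$ is at least the difference of these two entropies. \QED

\noindent{\bf Proof of Theorem \ref{pos}:} By (\ref{sub}) and Proposition \ref{stable}, it suffices to find families $\W$ with $p+q$ at least $s$, up to an arbitrarily small error. Note that $p+q=h/b+p(1-a/b)$. So if $p>0$, or if $\phi=0$ on $\Lambda$, then Theorem \ref{rigid} ii) and Lemma \ref{closing} give
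\begin{equation}\label{alt}
q=1\qquad\text{or}\qquad p+q\ge s-\frac{\Pi(\sa,\sbb)}{\sbb}+p\Big(1-\frac\sa\sbb\Big)-O(\eps).
\end{equation}
For a word $u$ let $L(u)=\ker d(\phi u)(0)$. Let $\eta^0$ be the past $\cdots g^Ng^N$, so that $\phi_{\eta^0}=\phi$. There are two cases.

\smallskip
{\em Case 1: for some word $u_1$, the line $L(u_1)$ is neither horizontal nor vertical.} By Lemma \ref{seed} iii) and the Borel--Cantelli lemma, for infinitely many $n$ the word $w=w_n$ satisfies (\ref{align}) with probability at least $n^{-2}$. Fixing $\lfloor a_n\rfloor$ and $\lfloor b_n\rfloor$ leaves an event $\mathcal E$ of probability at least $cn^{-4}$. Apply Lemma \ref{closing}.

The kernels of $d(\phi u_1)$ and $d\phi$ differ near $0$. So for every $z\in\Omega$ and all large $j$, the pasts $\eta^0$ and $\eta^0(g^Nu_1g^N)(g^N)^j$ give different lines at $z$. By Theorem \ref{rigid} i), $p=1$ or $h_1=h$. By Lemma \ref{closing} i), $p\ge\min(1,s)-O(\eps)$. This is enough if $s\le1$. If $s>1$, then (\ref{alt}) and the bound $\Pi(\sa,\sbb)\le\sbb-\sa+O(1)$ give $p+q\ge s-O(\eps)$.

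\smallskip
{\em Case 2: every $L(u)$ is horizontal or vertical.} We first show that every $w_n$ with $n$ large can be extended so as to satisfy (\ref{align}). By Lemma \ref{seed} ii) and (\ref{temp}),
\begin{equation}\label{grad}
|d(\phi w_n)(0)|\ge2^{-o(n)}\|Dw_n(0)\| .
\end{equation}
If $L(w_n)$ is vertical, take $w=w_n$. Otherwise use one fixed word $u_0$ with $L(u_0)$ horizontal, and put $w=w_ng^Mu_0$ with $M=\lfloor\eps n/(2|g|)\rfloor$. The point $g^Mu_0(0)$ is exponentially close to $0$. By (\ref{temp}) and (\ref{grad}), the covector $d(\phi w_n)$ there differs from its value at $0$ by a relative error $o(1)$. Its kernel is thus nearly horizontal, and different from $\ker d\phi$. Pulling back gives $L(w)\ne L(g^Mu_0)=L(u_0)$. So $L(w)$ is vertical, and (\ref{align}) follows from (\ref{grad}).

If $\phi=0$ on $\Lambda$, let $u_1$ be empty. Otherwise choose a word $u$ with $\phi(u(0))\ne0$. By the argument just given, either $u_1=u$ or $u_1=ug^Mu_0$ with $M$ large has $L(u_1)$ vertical and $\phi(u_1(0))\ne0$.

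Now we choose the scale. Fix a large integer $K$. Starting from a large integer $t_0$, for $0\le j<2K$ let $n_j$ be the least $n$ with $a_n\ge t_j$, and put $t_{j+1}=\lfloor b_{n_j}\rfloor$. Then $a_{n_j}=t_j+O(1)$ and
\[
(1+c)t_j\le t_{j+1}\le(1+\alpha+o(1))t_j .
\]
There is an event $\mathcal E$ on which all these integers are constant, of probability at least a negative power of $t_0$. Condition on it, and put $p_k=t_k^{-1}\sum_{j<k}\Pi(t_j,t_{j+1})$. These numbers lie in $[0,2]$, so there is $k$ with
\[
K\le k<2K,\qquad p_{k+1}-p_k\le2/K .
\]
Apply Lemma \ref{closing} with $n=n_k$, $\sa=t_k$ and $\sbb=t_{k+1}$.

For every word $u$ of $\W$, the line $L(u)=V_{\eta^0u}(0)$ is not in $\Co$, so it is vertical. Comparing $L(uu')$ with $L(u')$ shows that $V_{\eta^0u}=\ker d\phi$ at $u'(0)$, for all words $u,u'$ of $\W$. Such pasts and points are dense, so Lemma \ref{closing} iii) applies. It gives $p\ge p_k-O(K\eps)$.

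If $\phi$ does not vanish identically on $\Lambda$, then $p>0$. Indeed, $h_1=0$ and (\ref{chain}) would make $\phi_\eta X$ independent of $\omega$, hence constant, for almost every $\eta$. By continuity $\phi$ would be constant on $\Lambda(\W)$. But this set contains $0$ and $g^Nu_1(0)$. So (\ref{alt}) holds in any case.

We have $\Pi(\sa,\sbb)=p_{k+1}\sbb-p_k\sa$. The second alternative in (\ref{alt}) therefore gives
\[
p+q\ge s-p_{k+1}+p_k-O(K\eps)\ge s-2/K-O(K\eps).
\]
For the first alternative, note that $H([Z]_{t_{j+1}}\mid[Z]_{t_j})\le\Pi(t_j,t_{j+1})+t_{j+1}-t_j+O(1)$, because $d\phi\ne0$. Summing over $j<k$ and using (\ref{frost}) and $q=1$, we get
\[
p+q\ge p_k+1-O(K\eps)\ge s-2(1+c)^{-K}-O(K\eps).
\]
Choosing first $K$ large, then $\eps$ small, then $t_0$ large completes the proof. \QED

\section{The Examples}\label{examples}

Here we prove Theorem \ref{neg}. In our systems the last coordinate receives a digit only if a long stretch of the following symbols is correct. To remain $C^r$, a map that reads many symbols must write a very small digit. The perturbations erase all digits below a certain size. They must then keep restarting the correct sequence, and we arrange that the restarts cost more dimension than the smallness of the digits does.

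Let $A$ be a finite set. For $v\in A$ and $1\le l\le d$ fix numbers $0\le h_l(v)<\chi_l(v)$. Fix also a sequence $(v_j^*)$ in $A$ and numbers $\gamma>0$ and $\rho>r\max\chi_1$. A {\em symbol} is an element of $A$, with or without a mark. Let $\bs^*$ be the sequence $(v_j^*)$ with marks at the positions $i(i+1)/2$. Thus $\bs^*=S_1S_2\cdots$, where the block $S_i$ has length $i$ and only its last symbol is marked. A {\em pattern of rank $i$} is a string
\[
TS_{i+1}\cdots S_{i'},\qquad i'=\lceil i\sqrt{1+\gamma}\,\rceil,
\]
where $T$ is a non-empty suffix of $S_i$. Its length is $\gamma i^2/2+O(i)$. The first two marks determine the pattern, so no pattern is a prefix of another.

Let $K$ and $i_0$ be large, and put $N_l(v)=\lceil2^{Kh_l(v)}\rceil$. Assign to the symbols $e$ distinct multiples $\tau_e$ of $3c$. For each symbol $e$, with underlying element $v$, and each choice of integers $0\le q_l<N_l(v)$, define a map by
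\begin{align*}
x_1&\mapsto2^{-K\chi_1(v)}x_1+c\,q_1/N_1(v)+\tau_e,\\
x_l&\mapsto2^{-K\chi_l(v)}x_l+c\,q_l/N_l(v)\qquad(1<l<d),\\
x_d&\mapsto2^{-K\chi_d(v)}x_d+c\,\psi(x_1)\,q_d/N_d(v).
\end{align*}
Here $0\le\psi\le1$, and $c$ is so small that every translation has length at most $1/2$. For large $K$, the maps of the first coordinate, indexed by $(e,q_1)$, send $[-1,1]$ to disjoint subintervals of $[-3/4,3/4]$.

To define $\psi$, fix a $C^\infty$ bump function supported in $(-1,1)$ and equal to $1$ on $[-3/4,3/4]$. Copy it affinely onto each cylinder interval of the first coordinate whose symbols form a pattern of rank $i$, and let $\psi_i$ be the sum of these copies. All these intervals, for all $i$, are disjoint. Put
\[
\psi=\sum_{i\ge i_0}2^{-K\rho\gamma i^2/2}\,\psi_i .
\]
We have $\|\psi_i\|_{C^r}\le C2^{rK\max\chi_1(\gamma i^2/2+O(i))}$. By the choice of $\rho$ the series converges in $C^r$, and its sum is small for large $i_0$. So the maps form a finite $C^r$ system $\F$. Keeping only the terms with $i\le J$ gives $C^\infty$ systems $\F_J\to\F$. The derivatives are triangular with one bounded off-diagonal entry, so
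\[
\kappa(\F)\le\max_{l,v}\chi_l(v)\big/\min_{l,v}\chi_l(v).
\]

For a sequence $\bs$ of symbols with underlying elements $v_j$, put $a_l(n)=\sum_{j\le n}\chi_l(v_j)$. Call $j$ {\em active} if $\sigma^j\bs$ begins with a pattern of rank between $i_0$ and $J$. Define
\[
H_\bs(t)=\sum_{l<d}\ \sum_{a_l(j)\le t}h_l(v_j)+\sum_{a_d(j)\le t,\ j\text{ active}}h_d(v_j).
\]
Define $H^*(t)$ in the same way for $\bs=\bs^*$, but with the last sum taken over all $j$ such that $a_d(j)+\rho\gamma j\le t$.

\begin{lem}\label{count}
With $C$ independent of $K$, $i_0$ and $J$,
\[
\Hdim(\F)\ge\liminf_{t\to\infty}\frac{H^*(t)}t,\qquad
\Hdim(\F_J)\le\sup_\bs\,\liminf_{t\to\infty}\frac{H_\bs(t)}t+\frac CK .
\]
\end{lem}

\Pf Fix the symbols $\bs^*$, and choose all digits independently and uniformly. The sequence $\sigma^j\bs^*$ begins with a pattern of rank $i\sim\sqrt{2j}$. So for large $j$ the value of $\psi$ at the $j$-th step is $2^{-K\rho\gamma j+o(j)}$. It does not depend on the digits, and it is non-increasing in $j$. Since $h_l<\chi_l$ and $K$ is large, a difference in one digit outweighs all later digits. Thus two digit sequences for coordinate $l<d$ which first differ at step $j$ give values at distance at least $2^{-Ka_l(j)}$. For $l=d$ the same holds with the extra factor $\psi$, once we discard the finitely many steps where $\psi=0$. A cube of side $2^{-Kt}$ therefore has mass at most $2^{-KH^*(t)+o(t)}$. This is the first inequality.

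For $\F_J$, let $\beta$ exceed the supremum. The first $O(t)+O_J(1)$ symbols determine $H_\bs(t)$. Given these symbols, $2^{KH_\bs(t)+O(t)}$ choices of digits determine the point up to $O(2^{-Kt})$. So the points having a coding with $H_\bs(t)\le\beta t$ are covered by $O_J(2^{K\beta t+Ct})$ cubes of side $2^{-Kt}$. Every point has this property for infinitely many integers $t$. \QED

\begin{lem}\label{runs}
Let $\delta>0$, and let $i_0$ be large in terms of $\gamma$ and $\delta$. Every sequence $\bs$ has a family of disjoint intervals of positions, called runs, with the following properties. On each run, $\bs$ is a copy of $\bs^*$ on an interval $(x,y]$ with $i_0\le y-x\le O_J(1)$. Each active position is assigned to a run at distance $O_J(1)$. If $\theta=(y-x)/y$, the number of positions assigned to the run is at most
\[
(y-x)\Big(1-\frac{\gamma}{(1+\gamma)\theta}+\delta\Big).
\]
\end{lem}

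\Pf Cut $\bs$ into blocks after each mark. Consider the maximal strings of consecutive blocks of the form $S_kS_{k+1}\cdots S_m$ with $i_0<k\le m\le\lceil J\sqrt{1+\gamma}\,\rceil$. They are disjoint. Assign an active position of rank $i$ to the string containing the blocks $S_{i+1}\cdots S_{i'}$ of its pattern. The runs are the strings which receive some position.

For a run we have $x=k(k-1)/2$ and $y=m(m+1)/2$. The possible ranks satisfy $k-1\le i\le m/\sqrt{1+\gamma}$, and rank $i$ accounts for at most $i$ positions. The total is at most
\[
\frac y{1+\gamma}-x+O(m)=(y-x)-\frac{\gamma y}{1+\gamma}+O(m).
\]
Since some rank occurs, $y-x\ge\gamma m^2/(2+2\gamma)$. So the error is at most $\delta(y-x)$. \QED

\noindent{\bf Proof of Theorem \ref{neg} for $d=2$:} Let $A$ be a single point. Take $(\chi_1,\chi_2)=(1,\kappa)$ and $(h_1,h_2)=(0,h)$ with $0<h<\kappa$, and choose $r<\rho<\kappa$. Since $\theta\le1$, Lemma \ref{runs} shows that the active positions have upper density at most $1/(1+\gamma)+\delta$. By Lemma \ref{count},
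\[
\Hdim(\F)\ge\frac h{\kappa+\rho\gamma},\qquad
\Hdim(\F_J)\le\frac h{\kappa+\kappa\gamma}+\delta+\frac CK .
\]
As $\rho<\kappa$, there is a gap once $\delta$ is small and $K$ is large. For the last assertion of the theorem take $\gamma$ large, $\rho=2r$, $\kappa$ much larger than $\rho\gamma$, and $h$ close to $\kappa$. \QED

\noindent{\bf Proof of Theorem \ref{neg} for $d\ge3$:} We may take $d=3$, since extra middle coordinates with $h_l=0$ and $\chi_l=1$ change nothing. Identify $\R^2$ with $\mathbb C$, with real inner product $\langle\cdot,\cdot\rangle$. Let $A=\{\pm1\pm\ii\}$, and let $\zeta_1,\zeta_2,\zeta_3$ be the cube roots of unity. They satisfy
\[
\sum_l\zeta_l=0,\qquad\sum_l\langle v,\zeta_l\rangle\langle v',\zeta_l\rangle=\tfrac32\langle v,v'\rangle .
\]
For small $\eps$ put
\[
\chi_l(v)=1+\eps\langle v,\zeta_l\rangle,\qquad h_l(v)=\tfrac12+\tfrac13\langle\ii v,\zeta_l\rangle,\qquad\gamma=\eps^2,\qquad\rho=2r .
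\]
Then $1/50<h_l<\chi_l$ and $\kappa(\F)\le1+O(\eps)$. Choosing signs greedily in the real and imaginary parts, we find $v_j^*\in A$ with
\[
\sum_{j\le n}v_j^*=W(n)+O(1),\qquad W(t)=\int_0^tu^{\ii}\,du=\frac{t^{1+\ii}}{1+\ii} .
\]

We first estimate $H^*$. For $\bs^*$, the last $n$ with $a_l(n)\le t$ is $t-\eps\langle W(t),\zeta_l\rangle+O(\eps^2t+1)$. For this $n$ we have $W(n)=W(t)+(n-t)t^\ii+O(\eps^2t+1)$. The term $\rho\gamma j$ costs $O(\eps^2t)$. Summing over $l$ gives
\[
H^*(t)=\tfrac32t-\tfrac\eps2\langle W(t),\ii t^\ii\rangle+O(\eps^2t+1).
\]
The inner product equals $-t/2$. Hence
\begin{equation}\label{low3}
\Hdim(\F)\ge\tfrac32+\tfrac\eps4-O(\eps^2).
\end{equation}

Now take any sequence $\bs$. Put $m_j=j^{-1}\sum_{k\le j}v_k$, so that $a_l(j)=j(1+\eps\langle m_j,\zeta_l\rangle)$. For a bounded sequence $\xi$ write $M_T(\xi)=(\ln T)^{-1}\sum_{j\le T}\xi_j/j$. Let $\iota_j$ be $0$ if $j$ is active and $1$ otherwise. Integrating term by term, we find that as $T\to\infty$
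\begin{align*}
\frac1{\ln T}\int_1^T\frac{H_\bs(t)}{t^2}\,dt
&=\frac1{\ln T}\sum_{j\le T}\Big(\sum_l\frac{h_l(v_j)}{a_l(j)}-\iota_j\frac{h_3(v_j)}{a_3(j)}\Big)+o(1)\\
&\le\tfrac32+M_T\Big(\tfrac\eps2\langle v,\ii m\rangle-\tfrac1{100}\iota\Big)+O(\eps^2)+o(1).
\end{align*}
The lower limit of the left side is at least $\liminf H_\bs(t)/t$.

Let $\bar v$ be obtained from $v$ by averaging over each run. The runs have bounded length and $m_{j+1}-m_j=O(1/j)$. So replacing $v$ by $\bar v$ changes $M_T\langle v,m\rangle$ and $M_T\langle v,\ii m\rangle$ by $o(1)$. Moreover $M_T\langle v-m,m\rangle=o(1)$, because
\[
|m_j|^2-|m_{j-1}|^2=\tfrac2j\langle v_j-m_j,m_j\rangle+O(j^{-2}).
\]
Expanding $M_T|\bar v-(1+\ii)m|^2\ge0$ now gives $M_T\langle v,\ii m\rangle\le\frac12M_T|\bar v|^2+o(1)$.

It remains to bound $M_T(\frac\eps4|\bar v|^2-\frac1{100}\iota)$. Spread each active position evenly over the run to which it is assigned. This changes $M_T$ by $o(1)$. Outside the runs the summand is then $\eps/2-1/100<0$. On a run, for large $i_0$,
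\[
|\bar v|^2\le\Big|\frac1\theta\int_{1-\theta}^1u^\ii\,du\Big|^2+\delta\le1-c\theta^2+\delta ,
\]
since the variance of $u^\ii$ on $[1-\theta,1]$ is at least $c\theta^2$. By Lemma \ref{runs}, the summand there is at most
\[
\frac\eps4-\frac{c\eps\theta^2}4-\frac{\eps^2}{200\,\theta}+\delta\ \le\ \frac\eps4-c'\eps^{5/3}+\delta .
\]
For the last step, treat $\theta\ge\eps^{1/3}$ and $\theta<\eps^{1/3}$ separately. Lemma \ref{count} gives, for every $J$,
\[
\Hdim(\F_J)\le\tfrac32+\tfrac\eps4-c'\eps^{5/3}+O(\eps^2)+\delta+C/K .
\]
Take $\eps$ small, and then $\delta$ and $1/K$ smaller than $\eps^2$. The bound is then strictly below (\ref{low3}). \QED

Theorem \ref{main} follows from Lemma \ref{conf}, Theorem \ref{pos}, and Theorem \ref{neg} with $r=1+\alpha$.

\medskip
\noindent{\bf Remark:} For planar $C^r$ systems with $r>2$, our results give lower semi-continuity when $\kappa\le2$ and counterexamples when $\kappa>r$. We do not decide what happens in between, nor what happens for $C^\infty$ systems with $\kappa>2$.

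\begin{thebibliography}{LPTX}

\bibitem[BHR]{BHR} B. B\'ar\'any, M. Hochman and A. Rapaport, Hausdorff dimension of planar self-affine sets and measures, Invent. Math. 216 (2019).

\bibitem[BR]{BR} A. Brown and F. Rodriguez Hertz, Entropy formula for Furstenberg entropy: invariance principle and exact dimensionality of contracting stationary measures, arXiv:2611.41798.

\bibitem[CPZ]{CPZ} Y. Cao, Y. Pesin and Y. Zhao, Dimension estimates for non-conformal repellers and continuity of sub-additive topological pressure, Geom. Funct. Anal. 29 (2019).

\bibitem[DS]{DS} T. Das and D. Simmons, The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result, Invent. Math. 210 (2017).

\bibitem[EK]{EK} M. Einsiedler and A. Katok, Invariant measures on $G/\Gamma$ for split simple Lie groups, Comm. Pure Appl. Math. 56 (2003).

\bibitem[Fa]{Fa} K. J. Falconer, Bounded distortion and dimension for non-conformal repellers, Math. Proc. Cambridge Philos. Soc. 115 (1994).

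\bibitem[Fe]{Fe} D.-J. Feng, Dimension of invariant measures for affine iterated function systems, Duke Math. J. 172 (2023).

\bibitem[FH]{FH} D.-J. Feng and H. Hu, Dimension theory of iterated function systems, Comm. Pure Appl. Math. 62 (2009).

\bibitem[FS]{FS} D.-J. Feng and P. Shmerkin, Non-conformal repellers and the continuity of pressure for matrix cocycles, Geom. Funct. Anal. 24 (2014).

\bibitem[FFS]{FFS} A. Ferguson, J. M. Fraser and T. Sahlsten, Scaling scenery of $(\times m,\times n)$ invariant measures, Adv. Math. 268 (2015).

\bibitem[HR]{HR} M. Hochman and A. Rapaport, Hausdorff dimension of planar self-affine sets and measures with overlaps, J. Eur. Math. Soc. 24 (2022).

\bibitem[HS]{HS} M. Hochman and P. Shmerkin, Local entropy averages and projections of fractal measures, Ann. of Math. 175 (2012).

\bibitem[Ke]{Ke} T. Kempton, The scenery flow for self-affine measures, arXiv:1505.01663.

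\bibitem[KP]{KP} R. Kenyon and Y. Peres, Measures of full dimension on affine-invariant sets, Ergodic Theory Dynam. Systems 16 (1996).

\bibitem[LY]{LY} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms, Part II, Ann. of Math. 122 (1985).

\bibitem[LPTX]{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, Dimensions of surface repellers and attractors of non-linear planar IFSs, arXiv:2608.30744.

\bibitem[VJ]{VJ} J. J. P. Veerman and L. B. Jonker, Rigidity properties of locally scaling fractals, Stony Brook IMS Preprint 1997/2, arXiv:math/9701216.

\end{thebibliography}

\end{document}
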